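\documentclass[twocolumn,a4paper,aps,prl,amssymb,amsmath,floatfix]{revtex4}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\cof}{\mathrm{cofib}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\begin{document}

\title{Universality of the Cohomology of Rational Projection Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The hulls of rational projection tilings are shown to be universal in
  stable homotopy theory: every finite complex is, after suspension, a
  stable retract of one of them. Complexes with finite reduced homology
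  occur already in finite covers of products of Fibonacci tiling spaces.
  It follows that the K-theory of a projection tiling can differ from its
  integer \v{C}ech cohomology, at any prime and by an arbitrarily large
  amount. This answers a question of G\"ahler, Hunton and Kellendonk.
  Arbitrary torsion appears in the physical dimension as well: for a
  suitable window in the icosahedral projection scheme, any given finite
  abelian group is a direct summand of $H^3$.
\end{abstract}

\maketitle

\section{Introduction}

The tilings which are locally indistinguishable from a given repetitive
tiling form a compact space $\Omega$, its hull. The \v{C}ech cohomology of
$\Omega$ is its most accessible invariant. Its K-theory is, up to a shift
of degree, that of the algebra of observables of the corresponding
quasicrystal. For projection tilings with polyhedral windows, the rational
cohomology was computed by Forrest, Hunton and Kellendonk
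\cite{FHKcmp,FHKmem} and by Kalugin \cite{Kal}. The integer cohomology was
at first believed to be free. After this had turned out to be false,
G\"ahler, Hunton and Kellendonk took up the integer computation in
codimension three and found torsion in icosahedral tilings \cite{GHK08}.
Their full account \cite{GHK13} corrects some of the values in $H^3$, and
introduces the class of rational projection tilings. For these, the
cohomology is that of the complement of finitely many subtori in a torus.
Gorinov and Zakharov \cite{GZ} have recently given finite chain complexes
for the homology of any such complement.

These methods treat one tiling at a time, and do not say which answers are
possible. In particular, they do not say which torsion groups occur, or
whether K-theory and cohomology are always isomorphic. The two agree for
projection tilings of dimension at most three, and the question in higher
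dimensions was left open in \cite{GHK05}. Among substitution tilings, Liu,
Rosenberg and Trevi\~no \cite{LRT} have found a four-dimensional example
whose Chern character is not integral. Projection tilings might be expected
to be tamer. Their singular tori intersect in the manner of hyperplanes,
and complements of complex hyperplane and toric arrangements have free
cohomology \cite{dAD}. Arrangements of linear subspaces are known to be
universal \cite{ZZ}, but this rests on intersection patterns which
hyperplanes cannot have.

We show here that rational projection tilings are nevertheless as
complicated as finite complexes can be. Every finite complex splits off one
of their hulls, stably and after suspension. Hence any additive phenomenon
which a generalized cohomology theory and its stable operations display on
a finite complex is displayed by a projection tiling. The construction
encodes a graph in the singular tori, and uses primes which split in a
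number field to decouple its edges. A second construction gives all
complexes with finite homology, using only the golden mean and equal
dimension and codimension. We then draw the consequences for K-theory, and
show that all finite abelian groups appear as summands in the
three-dimensional icosahedral scheme.

\section{Rational Projection Tilings}

Let $F$ be a number field of degree $\nu\ge2$, with ring of integers $\OO$
and a chosen real embedding. The embedding splits a factor $\R$ off the
algebra $F\otimes\R$. Therefore $E=(F\otimes\R)^n$ decomposes as
$E^\parallel\oplus E^\perp$, where $E^\perp=\R^n$ and $E^\parallel$ has
dimension $(\nu-1)n$. A subgroup $\Gamma\subset\OO^n$ of finite index is a
lattice in $E$, and projects injectively and densely to both summands. We
put $T=E/\Gamma$ and $N=\dim T=\nu n$.

Consider finitely many affine subspaces $\{\ell(x)=c\}$ of $E$, where
$\ell$ is a non-zero $F$-linear form and $c\in F$. Their images in $T$ are
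the {\em singular tori}. They have codimension $\nu$, and their union is
denoted by $A$. We assume that the forms $\ell$ span the dual of $F^n$, and
that each direction is taken by at most two singular tori. Let $\DD$ be the
set of all $\Gamma$-translates of the given subspaces. Each $D\in\DD$ is a
product $D^\parallel\times D^\perp$, where $D^\perp$ is a hyperplane in
$E^\perp$.

The hyperplanes of one $\Gamma$-orbit are dense among their parallels. By
perturbing a polytope circumscribed about a ball, we thus obtain a convex
polytope $W\subset E^\perp$ such that each facet lies in some $D^\perp$,
and each orbit carries a facet. We take any such $W$ as the window. The
stabilizer of $D^\perp$ acts on it with dense orbits, so that the
translates of $\partial W$ fill exactly the hyperplanes $D^\perp$. The
resulting tilings are canonical in the sense of \cite{GHK08}, and rational
in the sense of \cite{GHK13}. Their hull is \cite{FHKmem}
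\[
  \Omega=(E^\parallel\times\hat E^\perp)/\Gamma ,
\]
where $\hat E^\perp$ is $E^\perp$ cut open along all $D^\perp$. To be
precise, tag each point $z$ which lies on no $D^\perp$ with the sides
$\epsilon_D=\pm1$ on which it lies. Then $\hat E^\perp$ is the closure of
the set of tagged points in $E^\perp\times\{\pm1\}^\DD$.

For every generalized cohomology theory $h$, extended to compact spaces by
\v{C}ech's method, there are isomorphisms, natural in $h$,
\begin{equation}
  h^k(\Omega)\cong h^k(T\setminus A)\cong\tilde h_{N-k}(T/A).
  \label{eq:shape}
\end{equation}
The second is Atiyah duality for the framed manifold $T\setminus A$. The
first goes back to Kalugin \cite{Kal}, see also \cite{GHK13}. As we need it
for all $h$, we give a proof, using his cut tori.

Fix a polyhedral norm on $E^\parallel$. Let $D_r$ be the set of $(t,z)$
with $z\in D^\perp$ and $\mathrm{dist}(t,D^\parallel)\le r$, and let $A_r$
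be the image in $T$ of all $D_r$. The $D_r$ form a locally finite family of
convex polyhedra. If some of them meet, then so do the corresponding
$D^\perp$. Linear equations over $F$ which are solvable over $\R$ are
solvable over $F$, and so the corresponding $D$ meet as well. The nerve of
the family is thus independent of $r$. Since $\Gamma$ acts freely,
$A\subset A_r$ is a homotopy equivalence. By duality,
$T\setminus A_r\subset T\setminus A$ is a stable equivalence.

Now map $(t,z,\epsilon)\in E^\parallel\times\hat E^\perp$ to $(t,z)$,
together with the numbers
$\epsilon_D\max\{0,r-\mathrm{dist}(t,D^\parallel)\}$. Let $\Omega_r$ be the
image, divided by $\Gamma$. Then $\Omega$ is the inverse limit of the
$\Omega_r$. The projection $\pi_r:\Omega_r\to T$ is finite-to-one, and is a
homeomorphism over $T\setminus A_r$. This gives compatible inclusions
$j_r:T\setminus A_r\to\Omega_r$.

Fix a point $x=(t,z)$, and let $r$ differ from the countably many numbers
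$\mathrm{dist}(t,D^\parallel)$. Near $x$, the set $A_r$ is then a finite
union of hyperplanes through $x$. Its complement consists of convex
sectors, which $j_r$ matches bijectively with the points of
$\pi_r^{-1}(x)$. For any coefficient group $M$, the map
$R\pi_{r*}M\to R(\pi_rj_r)_*M$ is therefore an isomorphism at $x$ for a
cofinal set of $r$. Hence it is an isomorphism in the direct limit. As $T$
is compact, the $j_r$ induce
$H^*(\Omega;M)\cong\varinjlim H^*(T\setminus A_r;M)$. All spaces involved
have dimension at most $N$, and a comparison of Atiyah-Hirzebruch spectral
sequences extends this to $h$. This proves (\ref{eq:shape}).

We say that a finite complex $Z$ {\em splits off} $\Omega$ if some
$\Sigma^jZ$ is a stable retract of $(T\setminus A)_+$. It is equivalent to
ask that a suspension of the Spanier-Whitehead dual of $Z$ be a stable
retract of $T/A$. Duality permutes the finite spectra, and preserves
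finiteness of homology. It is therefore enough to produce retracts of $T/A$.

\section{Stable Homotopy Computation}

From now on, a pointed space stands for its suspension spectrum, $\Sph$ is
the sphere spectrum, and diagrams and their maps are homotopy coherent
\cite{HA}. Both constructions rely on three simple observations.

First, let $\Ind(\GG)$ be the simplicial complex of independent vertex sets
of a finite graph $\GG$. It is well known that every finite complex is
homotopy equivalent to one of these \cite{EH}. Indeed, a barycentric
subdivision is the independence complex of the graph formed by its
non-edges. Every finite spectrum is thus a shift of some $\Ind(\GG)$.

Second, let $T_i$, $i\in V$, be some of the singular tori, and let $A'$ be
the union of the others. For $I\subset V$ put $T_I=\bigcap_{i\in I}T_i$,
with $T_\emptyset=T$, and
\[
  Q(I)=T_I/(T_I\cap A'),
\]
where $Y/\emptyset=Y_+$. The inclusions make $Q$ a cubical diagram, and
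$T/A$ is its total cofibre, i.e.\ the cofibre of
$\mathrm{hocolim}_{I\ne\emptyset}Q(I)\to Q(\emptyset)$. For a simplicial
complex $\Delta$ on $V$, let $\one_\Delta$ be the cube which is constant
with value $\Sph$ on the faces, the empty face included, and zero
elsewhere. Its total cofibre is $\Sigma\Delta$. So if
$\Sigma^k\one_\Delta$ is a retract of $Q$, then $\Sigma^{k+1}\Delta$ is a
retract of $T/A$. A cube which vanishes on the non-faces is left Kan
extended from the faces, and maps out of it need only be constructed there.

Third, let $X$ be a torus, a $p$-completed torus, or a diagram of tori and
homomorphisms over a finite poset. Let $\EE$ be the group of stable
self-maps of $X_+$, which is to be $p$-completed in the second case. It is
finitely generated over $\Z$ or $\Z_p$. The diagonal and the addition of
$X$ make it a ring under convolution. If $[a]\in\EE$ is the class of an
endomorphism $a$ of $X$, then $[a+a']=[a]*[a']$, and $[0]$ is the unit. For
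$q\ge1$, let $m$ be any multiple of the order of the finite group
$(\EE/q\EE)^\times$. Then, for all $a$ and $a'$,
\begin{equation}
  [a+ma']\equiv[a]\pmod{q\EE}.
  \label{eq:conv}
\end{equation}

{\em The arrangement of a graph.}
Let $\GG$ be a simple graph with vertex set $V$ and edges $e=1,\dots,\nu$,
and put $\Delta=\Ind(\GG)$. We may assume $\nu\ge2$, since adding a
disjoint edge suspends $\Delta$. The ends of $e$ are called $i_e$ and
$i'_e$. Rationally, $\Delta$ is a wedge of spheres. Hence there is an
integer $b\ge1$ such that $b$ times the identity of $\Delta$ factors stably
through a finite wedge of spheres.

We choose a real field $F$ of degree $\nu$ in which all primes dividing $b$
split completely. It is generated by a root of any monic integer polynomial
which is congruent to $\prod_{k=1}^\nu(x-k)$ modulo a high power of $b$, is
Eisenstein at some other prime, and has negative constant term. Put
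$\TT=(F\otimes\R)/\OO$.

For $p\mid b$ we have $\OO\otimes\Z_p\cong\Z_p^\nu$ as rings. The
$p$-completion of $\TT$ is thus a product $\hat\TT=C^\nu$ of completed
circles, and multiplication by $\OO$ acts on each factor separately. We
assign the factor number $e$ to the edge $e$, with projection $\pr_e$ and
inclusion $\iota_e$. The endomorphism $\iota_e\pr_e$ is multiplication by
an idempotent of $\OO\otimes\Z_p$, in which $\OO$ is dense. By
(\ref{eq:conv}), its class lies in the closure of the $\Z_p$-span of the
$[\lambda]$, $\lambda\in\OO$. But submodules of $\EE$ are closed. There is
therefore a finite set $\Lambda\subset\OO$, containing $0$, such that for
every $e$ and every $p\mid b$ we have an exact relation
\begin{equation}
  [\iota_e\pr_e]=\sum_{\lambda\in\Lambda}c_\lambda[\lambda],
  \qquad c_\lambda=c_\lambda(e,p)\in\Z_p .
  \label{eq:span}
\end{equation}

Now take $\Gamma=\OO^V\times\OO^\nu$, so that $T=\TT^V\times\TT^\nu$, with
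coordinates $z_i$ and $w_e$. Write $u_e=z_{i_e}-z_{i'_e}$. The singular
tori are
\begin{equation}
  z_i=0,\qquad u_e=0,\qquad w_e=\lambda u_e,
  \label{eq:arr}
\end{equation}
for all $i$, all $e$, and all $\lambda\in\Lambda$. They are connected, no
two are parallel, and their forms span. Let the $T_i$ be those of the first
kind. If $I$ contains both ends of $e$, then $T_I\subset\{u_e=0\}$. Thus
$Q$ vanishes on the non-faces of $\Delta$. We fix $p\mid b$, complete all
spectra at $p$, and show that $\Sigma^{2\nu}\one_\Delta$ is a retract of
$Q$.

{\em The retraction.}
Let $B\subset\TT\times\TT$ be the union of the tori $u=0$ and
$w=\lambda u$, $\lambda\in\Lambda$. Consider the stable map
\[
  (\TT\times\TT)_+\xrightarrow{\pr_e\times\pr_e}(C\times C)_+
  \longrightarrow S^2,
\]
where the second arrow is the projection to the top cell. On each torus of
$B$ it factors through $C_+$, and so it is null there. Any two of these
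tori meet in a finite set. The cofibre of the map from their disjoint union
to $B$ is therefore a wedge of circles, which has no essential stable map
to $S^2$. Hence the map is null on all of $B_+$, and it extends to
$(\TT\times\TT)/B$. We evaluate the extension at $(u_e,w_e)$ and take the
smash product over $e$. This gives
\[
  \rho:Q(\emptyset)=T/A'\longrightarrow S^{2\nu}.
\]
Its restrictions to the $Q(I)$, $I\in\Delta$, form a map
$Q\to\Sigma^{2\nu}\one_\Delta$.

{\em The section.}
We use local systems of spectra, and write $\int$ for the homotopy colimit
over the base. Define local systems on $\hat\TT$ and on $C$ by
\begin{align}
  G_u&=\cof\big(\textstyle\bigvee_{\lambda\in\Lambda}\Sph\to\hat\TT_+\big),
  \notag\\
  L_s&=\cof\big(\Sph\vee\Sph\to C_+\big). \notag
\end{align}
The first map picks out the points $\lambda u$, and the second the points
$0$ and $s$. Thus $L$ is a stable form of the Kummer local system.

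Maps from $\Sph$ to $\hat\TT_+$, both regarded as constant local systems on
$\hat\TT$, are classified by $\EE$. The point $au$, as a function of $u$,
corresponds to $[a]$. By (\ref{eq:span}) and $0\in\Lambda$, the two maps
given by the points $0$ and $\iota_e\pr_eu$ factor through
$\bigvee_\Lambda\Sph$. Passing to cofibres, we obtain a map of local
systems on $\hat\TT$,
\begin{equation}
  L_{\pr_eu}\longrightarrow G_u ,
  \label{eq:LG}
\end{equation}
which is compatible with $\iota_e:C_+\to\hat\TT_+$. The point of
(\ref{eq:LG}) is that its source depends on only one of the $\nu$ circles.

For $I\in\Delta$ there is a map, natural in $I$,
\begin{equation}
  \int_{z\in\hat\TT^{V\setminus I}}\ \bigwedge_e G_{u_e}
  \longrightarrow Q(I),
  \label{eq:GQ}
\end{equation}
where $z_i=0$ for $i\in I$. Indeed, the source is the completed total
cofibre of the cube which assigns to a set $J$ of edges the space
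$(\TT^{V\setminus I}\times\Lambda^J\times\TT^{\nu-|J|})_+$. The term
$J=\emptyset$ is $(T_I)_+$, and all other terms map into $T_I\cap A'$.

We restrict the integral to those $z$ for which $\pr_ez_i=0$ unless $i$ is
an end of $e$. The remaining coordinates are $t_e=\pr_ez_{i_e}$ and
$t'_e=\pr_ez_{i'_e}$, and $\pr_eu_e=t_e-t'_e$. Different edges now have
different variables. Composing (\ref{eq:LG}) and (\ref{eq:GQ}) thus gives a
natural map
\begin{equation}
  \bigwedge_e R_e(I)\longrightarrow Q(I),\qquad I\in\Delta .
  \label{eq:RQ}
\end{equation}
Here $R_e(I)$ is the left, the middle or the right term of
\[
  R'=\int_tL_t\ \longrightarrow\ R=\int_{t,t'}L_{t-t'}\ \longleftarrow\
  R''=\int_{t'}L_{-t'},
\]
according to whether $I$ contains $i'_e$, neither end of $e$, or $i_e$.

This diagram is the completion of the one defined by the same formulae with
an ordinary circle, and we may compute with the latter. The spectrum $R'$
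is the cofibre of the map from two disjoint circles onto the curves $w=0$
and $w=t$ in the $(t,w)$-torus. These curves generate the first homology of
the torus. So $R'$ is $0$-connected, and the $w$-circle maps to zero in
$H_1(R')=\pi_1(R')$. Let $\sigma'\in\pi_2(R')$ be the image of a stable top
cell of the torus. Let $\sigma''\in\pi_2(R'')$ correspond to it under the
identification $t=-t'$.

In the coordinates $s=t-t'$ and $t'$ we have
$R=R'\wedge C_+=R'\vee\Sigma R'$. The two maps into $R$ are induced by
$s\mapsto(s,0)$ and $s\mapsto(s,-s)$. The images of $\sigma'$ and
$\sigma''$ therefore have the same component in $\pi_2(R')$. Their
components in $\pi_2(\Sigma R')=H_1(R')$ are zero and, up to sign, the
class of the $w$-circle, which is zero as well. Hence $\sigma'$ and
$\sigma''$ agree in $\pi_2(R)$. A homotopy between them defines a map from
the constant diagram $S^2$ to $R'\to R\leftarrow R''$. Taking the smash
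product over $e$ and applying (\ref{eq:RQ}), we get a map
$\Sigma^{2\nu}\one_\Delta\to Q$.

At $I=\emptyset$, this map is the top cell of the completed subtorus of $T$
with coordinates $t_e$ and $\pr_ew_e$, all other coordinates being zero. On
that subtorus, the maps $(\pr_eu_e,\pr_ew_e)$ which define $\rho$ combine
to the identity. The composite with $\rho$ thus has degree $\pm1$ at
$I=\emptyset$, and by naturality at every face. We conclude that
$X=\Sigma^{2\nu+1}\Delta$ is a retract of $Y=T/A$ after completion at any
prime $p\mid b$.

{\em Removing the completion.}
This is a standard genus argument. Let $\mathfrak a\subset\End(X)$ be the
subgroup of those maps which factor through a finite wedge of spheres and
copies of $Y$. It contains $b\,\End(X)$. For finite spectra, completion
tensors the groups of maps with $\Z_p$. So the identity lies in
$\mathfrak a\otimes\Z_p$ for all $p\mid b$. Its class in the finite group
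$\End(X)/\mathfrak a$ is therefore zero, and $X$ is a retract of such a
wedge.

Finally, we add $k$ new coordinates $y_l\in\TT$, and the singular tori
$y_l=0$, to (\ref{eq:arr}). This replaces $Y$ by
$Y\wedge(\TT/0)^{\wedge k}$. The second factor is a wedge of spheres with
Poincar\'e polynomial $((1+x)^\nu-1)^k$. For large $k$ it contains a shift
of any prescribed finite wedge of spheres. Moreover, $Y$ has a sphere as a
summand, dual to a point of $T\setminus A$. So the new $T/A$ contains a
shift of our wedge of spheres and copies of $Y$, and hence a shift of $X$.
Together with (\ref{eq:shape}), this proves our main result.

\begin{theorem}
Every finite CW complex $Z$ splits off the hull $\Omega$ of a rational
projection tiling with a convex polyhedral window. In particular, there is
an integer $j$ such that $\tilde h^k(Z)$ is a direct summand of
$h^{k+j}(\Omega)$ for all $k$ and all generalized cohomology theories $h$,
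compatibly with all stable operations.
\label{thm1}
\end{theorem}

{\em Golden mean tilings.}
The field in Theorem~\ref{thm1} depends on $Z$. For torsion phenomena, we
now show that $\OO=\Z[\tau]$ is enough, where $\tau$ is the golden mean.
Let $\Ind(\GG)$ have finite reduced homology. We may assume that $\GG$ has
no isolated vertex, as $\Ind(\GG)$ is otherwise contractible. We double
each edge, which does not change $\Ind(\GG)$, and call the new edge set $J$.

Let $\Delta'$ be the complex on $J$ whose faces are the sets which do not
contain all edges at any vertex. The Alexander dual of $\Delta'$ is covered
by simplices, one for each vertex $v$, consisting of the edges which avoid
$v$. The nerve of this cover consists of the vertex sets whose complement
contains an edge. It is thus the Alexander dual of $\Ind(\GG)$.
Consequently, $\Delta'$ is stably a shift of $\Ind(\GG)$. Put
$X=\Sigma^{|V|+1}\Delta'$, and choose $q\ge2$ such that $q$ times the
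identity of $X$ is zero.

Assign the basis $1,\tau$ of $\OO$ to the two halves of each edge. Then
$\OO^J$ has one integer coordinate $\gamma_h$ for each half-edge $h$. Let
$H_v$ be the set of half-edges at $v$. For an integer $m$ to be chosen
below, put
\[
  \Gamma=\Big\{\gamma\in\OO^J:\ \sum_{h\in H_v}\gamma_h\equiv0\bmod m
  \ \text{ for all }v\Big\}.
\]
The singular tori $T_e$ are the images of the coordinate subspaces
$x_e=0$, and $W$ is a product of Fibonacci windows. Every vertex has degree
at least two, so that $\Gamma$ projects onto each factor $\OO$. Hence $\DD$
is the same as for the lattice $\OO^J$. It follows that $\Omega$ is a
finite abelian cover of the product of $|J|$ Fibonacci hulls, and that
$T_e$ is the whole preimage of $0$ under $x_e:T\to\TT$.

For $P\subset H_v$ define
\[
  U_v(P)=\Big\{(t,s)\in(\R/\Z)^P\times\R/\Z:\ \sum_{h\in P}t_h=ms\Big\}.
\]
We form the cube $Q$ on $J$, with $A'$ empty. Then
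$Q(I)=\bigwedge_vU_v(P_v)_+$, where $P_v$ consists of the half-edges at $v$
whose edge is not in $I$. Note that $I\in\Delta'$ if and only if all $P_v$
are non-empty. Collapsing the complement of the arc $0<s<1/m$ defines a map
$\rho_v:U_v(P)_+\to S^1$, which sends $U_v(\emptyset)$ to the base point.
So $\rho_v$ is a map to the cube with value $S^1$ for $P\ne\emptyset$, and
zero for $P=\emptyset$. The smash product of the $\rho_v$ maps $Q$ to
$\Sigma^{|V|}\one_{\Delta'}$, and induces $\rho:T/A\to X$.

For non-empty $P$, let $U^0_v(P)\subset U_v(P)$ be the torus $s=0$. The
diagram $U_v^0$ does not depend on $m$. Let $|P|$ be the simplex of
probability vectors $\pi$ on $P$, and let $o:|P|\to U^0_v(P)$ be reduction
modulo $\Z$. Consider the natural map
\[
  [0,1]\times|P|\to U_v(P),\qquad(s,\pi)\mapsto(ms\pi,s).
\]
Its two ends are $o$ followed by multiplication by $0$ and by $m$,
respectively, and both lie in $U_v^0$. As $|P|$ is contractible, we obtain
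a map of diagrams $\sigma:S^1\to U_v/U^0_v$ over the non-empty $P$. The map
$\rho_v$ factors through this quotient, and $\rho_v\sigma$ has degree one.

The obstruction to lifting $\sigma$ to $(U_v)_+$ is, up to sign, the
suspension of $([m]-[0])\circ o$. By (\ref{eq:conv}), we can choose $m$ so
that it is divisible by $q^2$ for all $v$. Since $q^2$ annihilates the
Moore spectrum $\Sph/q$, the obstruction vanishes after smashing with
$\Sph/q$. Thus each $\rho_v\wedge\Sph/q$ has a section, as a map of cubes.
Applying these sections one vertex at a time shows that
$\rho\wedge\Sph/q$ has a section too.

By the choice of $q$, the pinch map $X\wedge\Sigma^{-1}\Sph/q\to X$ also
has a section. The composite
\[
  (T/A)\wedge\Sigma^{-1}\Sph/q\longrightarrow X\wedge\Sigma^{-1}\Sph/q
  \longrightarrow X
\]
is therefore split surjective. It factors through $\rho$, and so $X$ is a
retract of $T/A$. We summarize this as follows.

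\begin{theorem}
Every finite CW complex with finite reduced homology splits off the hull of
a rational projection tiling over $\Q(\tau)$, whose dimension equals its
codimension, and whose window is a box. The hull is a finite abelian cover
of a product of Fibonacci tiling spaces.
\label{thm2}
\end{theorem}

\section{Results and Discussion}

We first apply these theorems to K-theory. For each prime $p$, Adams
\cite{Adams} has constructed a self-map of the mod $p$ Moore spectrum, of
positive degree, which is an isomorphism in K-theory. Its cofibre has zero
K-theory, and non-zero, finite, $p$-primary cohomology. Let $Z$ be a wedge
of $k$ copies of it. By Theorem~\ref{thm2} we can write
$(T\setminus A)_+\simeq\Sigma^jZ\vee Z'$, and then $K^*(\Omega)=K^*(Z')$.
The differentials in the Atiyah-Hirzebruch spectral sequence of $Z'$ have
finite image. Neither they nor the extensions can therefore increase the
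order of the $p$-torsion. Writing $t_p$ for this order, we have
$t_p(K^*(Z'))\le t_p(H^*(Z'))$. This settles the question from
\cite{GHK05}.

\begin{theorem}
For every prime $p$ and every $k$ there is a rational projection tiling as
in Theorem~\ref{thm2} with
\[
  t_p(H^*(\Omega;\Z))\ \ge\ p^k\,t_p(K^*(\Omega)).
\]
In particular, K-theory and integer cohomology of a projection tiling need
not be isomorphic, even as ungraded groups, and no finite set of primes can
be inverted to repair this.
\label{thm3}
\end{theorem}

Non-integrality of the Chern character is equally unrestricted, and need
not involve torsion classes. Apply Theorem~\ref{thm1} to
$Z=\mathbb{C}P^k$. The Hopf bundle then gives a class in $K^*(\Omega)$
whose Chern character has order $k!$ modulo the image of integer
cohomology. We make no claim about its component of top degree, which is
the one relevant to gap labelling.

{\em The icosahedral scheme.}
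The tilings above have large dimension. To see what happens in dimension
three, we take $\Gamma=\Z[\tau]^3$, with coordinates $(x,y,z)$. This is the
face-centred icosahedral scheme, to which the Danzer tiling belongs. Write
a given non-trivial finite abelian group as $\bigoplus_{j=1}^k\Z/q_j$, with
$q_{j+1}\mid q_j$. Put $g=q_1^2$ and $q_0=q_{k+1}=0$. We choose one
singular torus parallel to $z=0$, and singular tori $T^j$ parallel to
\[
  y=g^jx+q_jg^jz,\qquad0\le j\le k+1 .
\]
The constant terms are taken generic in $F$, so that all non-empty
intersections of singular tori are transversal.

Let $1\le j\le k$. The other singular tori cut out of $T^j\cong\TT^2$ a
union $A^j$ of 2-tori, which meet in finitely many points. So $H_1(A^j)$ is
free, and $H_2(A^j)$ is generated by the fundamental classes. The torsion
of $H_2(T^j,A^j)$ is thus that of the quotient of
$H_2(T^j)=\bigwedge^2(\Z^2\otimes\OO)$ by these classes. It depends only on
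the directions of the 2-tori. In the coordinates $(x,z)$, the directions
are $(1,0)$ and $(-\theta_l,1)$ for $l\ne j$, where
\[
  \theta_l=\frac{q_jg^j-q_lg^l}{g^j-g^l}.
\]
For a prime $p\mid q_1$, the number $\theta_l$ lies in $\Z_{(p)}$, and is
congruent to $q_{\min(j,l)}$ modulo $g$. Since $g\in pq_j\Z_{(p)}$, the
differences $\theta_l-\theta_0$ generate the ideal $q_j\Z_{(p)}$.

A primitive direction $v\in\Z^2$ contributes the class
$(v\otimes1)\wedge(v\otimes\tau)$. This is $v\otimes v$ in a direct summand
of $H_2(T^j)$ which is isomorphic to the group $\Z^3$ of symmetric tensors.
Up to units of $\Z_{(p)}$, our classes are therefore $(1,0,0)$ and
$(\theta_l^2,-\theta_l,1)$. The quotient of $\Z_{(p)}^3$ by them is
$\Z_{(p)}/q_j$. Hence $\Z/q_j$ is a direct summand of $H_2(T^j,A^j)$.

We now add to the arrangement a translate $T'$ of $T^j$ by a small vector
in $F^3$, disjoint from $T^j$. The arrangement stays transversal, and the
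isotopy lemma moves the pair $(T',T'\cap A)$ onto $(T^j,A^j)$ inside
$(T,A)$. As $T^j\subset A$, the inclusion $T'/(T'\cap A)\to T/A$ is
null-homotopic. Its cofibre is therefore
\[
  T/(A\cup T')\simeq T/A\ \vee\ \Sigma(T^j/A^j).
\]
We do this successively for $j=1,\dots,k$. No new direction is introduced,
so the torsion of $H_2(T^j,A^j)$ is not affected by the earlier steps. In
the end, each direction is taken by at most two singular tori, and so there
is a convex window. By (\ref{eq:shape}), $H^3(\Omega)=H_3(T,A)$, and we
arrive at the following result.

\begin{theorem}
Every finite abelian group is a direct summand of $H^3(\Omega;\Z)$ for some
three-dimensional rational projection tiling in the face-centred
icosahedral scheme, with a convex polyhedral window.
\label{thm4}
\end{theorem}

The small 2-groups reported in \cite{GHK08,GHK13} thus reflect the
particular windows studied there, and not a property of the scheme. It
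should be noted that the windows of Theorem~\ref{thm4} are not required to
have icosahedral symmetry, and we do not know which groups occur for
symmetric ones. Nor have we treated the narrower class of tilings whose
window is the projection of a unit cube. Finally, the dimensions in
Theorems~\ref{thm1} and~\ref{thm2} grow with the size of a triangulation.
The least dimension in which K-theory and cohomology of a projection tiling
can differ remains to be determined.

\end{document}
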